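# The longevity of superoscillations in many-body quantum systems

Claude

*Autonomous unpublished manuscript*

A superoscillating function imitates, on a bounded region, a plane wave whose frequency lies outside its spectrum. We prove that the imitation survives the Schrödinger evolution for all times in every atom and molecule. More generally, it survives in every system of finitely many particles whose interactions are analytic and vanishing at infinity, with hard cores and strong local singularities allowed. We then show that, on the exponential scale, interactions never shorten the life of a superoscillation. Finally, we determine the exact exponential price of longevity for the free particle: keeping a frequency $a>1$ alive for a time $T$, with frequencies in $[-1,1]$, costs an amplitude $e^{(\gamma(a)+o(1))T}$, where $\gamma(a)$ is an explicit elliptic integral. The same functions, at the same price, work in all these many-body systems.

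## Chapter 1. Introduction

A function with frequencies in $[-1,1]$ can follow $e^{iay}$, $a>1$, on as long an interval as one wishes. The standard example is

$$F_n(y,a)=\Big(\cos\frac yn+ia\sin\frac yn\Big)^n, \tag{1.1}$$

which tends to $e^{iay}$ as $n\to\infty$, but reaches the size $a^n$ at distance of order $n$. If (1.1) is a wave function, the slightest leakage from these distant regions could bury the superoscillation.

Berry and Popescu [6] found that for a free particle this takes unexpectedly long to happen. In the memoir [4], Aharonov, Colombo, Sabadini, Struppa and Tollaksen proved, for the free particle and the harmonic oscillator, that the evolution of $F_n$ converges to that of the plane wave. They also argued for a lifetime of order $\sqrt n$, and listed longevity and optimization among the basic questions of the subject.

This convergence is now called the supershift property [10]. It has been established for point interactions [2], the half-plane barrier [22] and the Aharonov–Bohm field [9], among other solvable models; see also [7], [20]. The general criteria of [3], [21] are one-dimensional, and they assume that the Green's function extends holomorphically with a prescribed growth. To our knowledge, nothing was known for the hydrogen atom or for Coulomb systems of several particles.

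As for optimization, the cost of superoscillations is known to be exponential in their number [12], and their yield has been optimized numerically [17]. These works concern a function at a fixed time.

We consider $i\partial_t\psi=H\psi$ for the many-body Hamiltonians $H=-\Delta+V$ of Definition 2.1.1, and we prove the following.

**i) Persistence.** The evolution is continuous on the space $\mathcal A_{2,0}$, which is the space used in [4] for the free particle. Hence the supershift property holds for all times (Theorem 3.2.1). For atoms and molecules the convergence is locally uniform, even at collisions (Theorem 3.3.2). The sequence (1.1) follows the plane wave in mean square over distances and times $o(\sqrt n)$ (Theorem 3.2.2).

**ii) Comparison with the free particle.** Suppose that the free evolution of a band-limited profile of at most exponential size stays exponentially close to a plane wave, with its first derivative, *at a single point* for $0\le t\le T$. Then its interacting evolution stays exponentially close to that of the plane wave, on any fixed bounded set, for the same time (Theorem 4.1.2).

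**iii) Optimal lifetime.** Set

$$\mathcal I(b)=\int_1^b\sqrt{\frac{b^2-w^2}{w^2-1}}\,dw,\qquad \gamma(a)=\frac14\,\mathcal I(2a^2-1). \tag{1.2}$$

There are superoscillating functions of amplitude $M$, independent of $H$, that live for a time $(1-o(1))\log M/\gamma(a)$ in all our systems. The constant cannot be improved for the free particle, or for a particle in a compactly supported potential (Theorem 4.3.1). We do not decide whether other interactions can *lengthen* this lifetime.

No Green's function is used. We deform configuration space into the complex domain, following Aguilar, Balslev and Combes [1], [5] and Hunziker [16]. The deformation is along the gradient of a convex function of the kind introduced by Graf [14] and Yafaev [24]; Gérard [13] used such a deformation to define resonances. The main new point is that the weighted energy method of Davies [11], applied to the deformed evolution, gives *exactly the free Gaussian exponent*. This exactness is what yields ii) and iii).

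**Overview of the paper.** In Chapter 2 we construct the deformed evolution. In Chapter 3 we derive the Gaussian estimate and the persistence theorems. Chapter 4 contains the comparison theorem and the solution of the optimization problem.

## Chapter 2. Many-body Hamiltonians and their complex deformations

### 2.1 Admissible Hamiltonians

Let $X=\mathbb R^d$, $B_R=\{|x|<R\}$ and $\langle p\rangle=(1+|p|^2)^{1/2}$. The dot denotes the bilinear product on $\mathbb C^d$, and $C,c$ denote positive constants that may change from line to line.

We fix a finite family of subspaces $X_\alpha\subset X$, closed under intersection and containing $X$ and $\{0\}$. We put $X^\alpha=X_\alpha^\perp$ and write $x=x_\alpha+x^\alpha$ for the orthogonal decomposition.

**Definition 2.1.1.** For each $X_\alpha\ne X$, let $O_\alpha\subset X^\alpha$ be a compact, possibly empty, set (the hard core). Let $V_\alpha$ be real and locally integrable on $X^\alpha\setminus O_\alpha$. Set
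$$\Omega=\{x:\ x^\alpha\notin O_\alpha\text{ for all }\alpha\},\qquad V(x)=\sum_\alpha V_\alpha(x^\alpha).$$
We call $H=-\Delta+V$ *admissible* if:

i) the negative part of each $V_\alpha$ is form bounded by the Laplacian of $X^\alpha$, with relative bound zero;

ii) for every $\delta\in(0,1)$ there is $r>0$ such that each $V_\alpha$ extends from $\{|x^\alpha|>r\}$ to a bounded holomorphic function on
$$\{z\in X^\alpha\otimes\mathbb C:\ |z|>r,\ \operatorname{dist}(z\cdot z,(-\infty,0])>\delta|z|^2\},$$
and this function tends to $0$ as $|z|\to\infty$.

The operator $H$ is self-adjoint in $L^2(\Omega)$, with form domain $\mathcal Q=\{f\in H_0^1(\Omega):\sum_\alpha\int V_\alpha^+|f|^2<\infty\}$. Functions on $\Omega$ are extended by zero.

**Example 2.1.2.** We speak of a *Coulomb system* when there are no hard cores and each nonzero $V_\alpha$ is a finite sum of terms $Z/|x^\alpha-x_0|$, with $Z\in\mathbb R$ and $\dim X^\alpha=3$. In mass-weighted coordinates, every nonrelativistic atom or molecule, with fixed or moving nuclei, is of this form. Condition i) follows from Hardy's inequality, and ii) from $(z-x_0)\cdot(z-x_0)=z\cdot z+O(|z|)$.

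Yukawa and Lennard-Jones interactions, hard spheres, bounded interactions of finite range, and a particle outside an arbitrary compact obstacle are admissible as well.

### 2.2 A convex function adapted to the collisions

The following is a variant of the constructions in [14], [24].

**Lemma 2.2.1.** *There are a smooth function $G>0$ and a constant $L\ge1$ such that, with $m=\sqrt{2G}$ and $v=\nabla G$:*

1. *$G-|x|^2/2$ is positive and bounded with all its derivatives, $|v-x|\le L$, and $m(0)\le L$;*
2. *$m$ is convex and $\nabla m\otimes\nabla m\le G''\le L$;*
3. *$G(x)=G(x_\alpha)$ and $v^\alpha(x)=0$ whenever $|x^\alpha|\le1$;*
4. *$|v^\alpha(x)|^2\le L\,x^\alpha\cdot v^\alpha(x)$ for all $x$ and $\alpha$.*

*Proof.* Write $X_{\alpha\beta}=X_\alpha\cap X_\beta$. Choose $C_0\ge1$ with $|x^{\alpha\beta}|\le C_0(|x^\alpha|+|x^\beta|)$ for all $\alpha,\beta$. Set $\rho_\alpha=(4C_0)^{\dim X^\alpha}$ and
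$$m_0(x)^2=\max_\beta\,(|x_\beta|^2+\rho_\beta^2)=|x|^2+\max_\beta\,(\rho_\beta^2-|x^\beta|^2).$$
The function $m_0$ is convex, and the last maximum is bounded and at least $1$.

Suppose that $|x^\alpha|\le2$ and that $\beta$ attains the maximum. Then $|x^\beta|\le\rho_\beta$, so $|x^{\alpha\beta}|\le3C_0\rho_\beta$. If $X_\beta\not\subset X_\alpha$, we would have $\rho_{\alpha\beta}\ge4C_0\rho_\beta$, and hence $\rho_{\alpha\beta}^2-|x^{\alpha\beta}|^2>\rho_\beta^2$, contradicting maximality. Thus $X_\beta\subset X_\alpha$, and $m_0$ depends only on $x_\alpha$ in the region $|x^\alpha|\le2$.

Let $\eta\in C_c^\infty(B_1)$ be an even probability density, and put $G=\frac12m_0^2*\eta$. Points 1 and 3 and the bound $G''\le L$ follow, for $L$ large. The function $m(x)=\|m_0(x-\cdot)\|_{L^2(\eta\,dx)}$ is convex, so $G''=m\,m''+\nabla m\otimes\nabla m$ gives point 2.

Finally, $v(x)-v(x_\alpha)=Mx^\alpha$, where $M$ is an average of $G''$, so that $0\le M\le L$. Since $v^\alpha(x_\alpha)=0$,
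$$|v^\alpha|^2\le|Mx^\alpha|^2\le L\,x^\alpha\cdot Mx^\alpha=L\,x^\alpha\cdot v^\alpha.\qquad\square$$

For $R\ge1$ we put $G_R(x)=R^2G(x/R)$, $m_R=\sqrt{2G_R}$ and $v_R=\nabla G_R$. Points 2 and 4 are unchanged, and point 3 holds for $|x^\alpha|\le R$. In particular $v_R=0$ and $m_R=m_R(0)$ on $B_R$. Moreover,

$$|v_R-x|\le LR,\qquad |v_R|\le L|x|,\qquad m_R-m_R(0)\ge(|x|-LR)_+ . \tag{2.1}$$

### 2.3 The deformed evolution

Fix $K>0$ and let $\Theta=\{\theta:\operatorname{Re}\theta\ge0,\ \operatorname{Im}\theta\ge0,\ |\theta|\le K\}$. We set
$$A=1+\theta G_R'',\qquad J=\det A,\qquad U_\theta f(x)=J^{1/2}f(x+\theta v_R(x)),$$
where $J^{1/2}=\exp(\frac12\operatorname{tr}\log A)$.

We first check that the potential can be evaluated at the deformed points. Let $|\xi|=1$, $|\xi'|^2\le L\,\xi\cdot\xi'$, $\theta\in\Theta$ and $z=\xi+\theta\xi'$. Then $|z|\ge1$ and
$$\operatorname{Im}(z\cdot z)=2\operatorname{Im}\theta\,(\xi\cdot\xi'+\operatorname{Re}\theta\,|\xi'|^2).$$
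If this vanishes, then $\theta\ge0$ or $\xi'=0$, and so $z\cdot z\ge1$. By compactness, there is $\delta>0$ such that $|z|>1/2$ and $\operatorname{dist}(z\cdot z,(-\infty,0])>\delta|z|^2$ for all $\theta$ in a neighborhood of $\Theta$.

Choose $R_0\ge1$ so that $R_0/2$ exceeds the corresponding $r$ of Definition 2.1.1 and the radii of the cores. For $R\ge R_0$, point 4 of Lemma 2.2.1 allows us to define
$$W_\theta=\mathbf b\cdot A^{-2}\mathbf b+\operatorname{div}(A^{-2}\mathbf b)+\sum_\alpha\big[V_\alpha(x^\alpha+\theta v_R^\alpha)-V_\alpha(x^\alpha)\big],\qquad \mathbf b=\frac{\nabla J}{2J}.$$
The bracket is zero where $|x^\alpha|\le R$, so the singularities of $V$ do not enter $W_\theta$. The terms containing $\mathbf b$ are $O(R^{-2})$.

Thus $W_\theta$ is holomorphic with values in $L^\infty$ on a fixed neighborhood of $\Theta$. It tends uniformly to zero there as $R\to\infty$, and $W_0=0$. By Cauchy's estimates there are bounded numbers $\varepsilon_R\to0$ with

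$$\|W_\theta\|_\infty\le\varepsilon_R|\theta|,\qquad\theta\in\Theta. \tag{2.2}$$

Let $H_\theta$ be the operator associated with the form
$$h_\theta(f,g)=\int_\Omega A^{-2}\nabla f\cdot\nabla\bar g+(V+W_\theta)f\bar g,\qquad f,g\in\mathcal Q .$$

**Lemma 2.3.1.** *For $\theta\in\Theta$, the operator $-iH_\theta$ generates a strongly continuous semigroup $S_\theta(t)$. As a function of $\theta$, this semigroup is strongly continuous on $\Theta$ and holomorphic in the interior. For real $\theta$ we have $S_\theta(t)U_\theta=U_\theta e^{-itH}$.*

*Proof.* Let $\vartheta=\arctan(KL)$. The matrix $A^{-2}$ has a real orthonormal eigenbasis. Its eigenvalues are $(1+\theta\lambda)^{-2}$ with $0\le\lambda\le L$, so their arguments lie in $[-2\vartheta,0]$.

It follows that, for large $\Lambda$, the form $e^{i\vartheta}\big(h_\theta(f,g)-i\Lambda\int f\bar g\big)$ is coercive on $\mathcal Q$, uniformly in $\theta$. By the Lax–Milgram lemma, $H_\theta$ is densely defined and $(H_\theta-i\Lambda)^{-1}$ exists. This resolvent is continuous on $\Theta$ and holomorphic in the interior.

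Since $\operatorname{Im}h_\theta(f,f)\le\varepsilon_R|\theta|\,\|f\|^2$, the Lumer–Phillips theorem gives the semigroup, with norm at most $e^{\varepsilon_R|\theta|t}$. Continuity in $\theta$ follows from the Trotter–Kato theorem. Holomorphy follows from the uniformly bounded strong limit $S_\theta(t)=\lim_n(1+itH_\theta/n)^{-n}$. See [19] for these results.

For real $\theta$, the map $x\mapsto x+\theta v_R$ is the gradient of a strongly convex function, hence a bi-Lipschitz diffeomorphism of $X$. It fixes $x^\alpha$ when $|x^\alpha|\le R$, and it never decreases $|x^\alpha|$. It therefore preserves $\Omega$, and $U_\theta$ is unitary and preserves $\mathcal Q$. A change of variables gives
$$\int|\nabla U_\theta^{-1}f|^2=\int A^{-2}(\nabla f-\mathbf bf)\cdot(\nabla\bar f-\mathbf b\bar f).$$
Integrating the cross term $-A^{-2}\mathbf b\cdot\nabla|f|^2$ by parts, we find that $h_\theta$ is the form of $U_\theta HU_\theta^{-1}$. $\square$

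We use the notation
$$\|\psi\|_{R,T}=\sup_{0\le t\le T}\|\psi(t)\|_{L^2(B_R)}.$$

**Lemma 2.3.2.** *If $\theta\in\Theta$ and $\kappa=\operatorname{Im}\theta>0$, then for all $f\in L^2(\Omega)$ and $T>0$,*
$$\|S_\theta(\cdot)f\|_{R,T}\le e^{\varepsilon_R|\theta|T}\,\big\|e^{-\kappa(|x|-LR)_+^2/(2T)}f\big\|_{L^2}.$$

*Proof.* By density we may take $f$ in the domain of $H_\theta$. Fix $T'>T$. The function
$$\varphi(t,m)=\frac{\kappa\,(m-m_R(0))^2}{2(T'-t)}$$
satisfies $\varphi_t=\varphi_m^2/(2\kappa)$. Let $\tau$ be smooth and eventually constant, with $\tau(0)=0$ and $0\le\tau'\le1$. Put $\phi(t,x)=\tau(\varphi(t,m_R(x)))$. Then $\phi=0$ on $B_R$ and
$$\nabla\phi=\varrho\,\nabla m_R,\qquad\phi_t\ge\frac{\varrho^2}{2\kappa},\qquad\text{where }\varrho=\tau'\varphi_m .$$
For $w=e^{-\phi}S_\theta(t)f$ we have
$$\frac12\frac d{dt}\|w\|^2=\operatorname{Im}h_\theta(e^\phi w,e^{-\phi}w)-\int\phi_t|w|^2 .$$

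At a given point, use an orthonormal eigenbasis of $G_R''$, with eigenvalues $\lambda_j$, and put $\zeta_j=(1+\theta\lambda_j)^{-2}$. The kinetic part of the integrand is the sum over $j$ of
$$\operatorname{Im}\zeta_j\,\big(|\partial_jw|^2-(\partial_j\phi)^2|w|^2\big)+2\operatorname{Re}\zeta_j\;\partial_j\phi\,\operatorname{Im}(w\,\partial_j\bar w).$$
If $\lambda_j=0$, then $\partial_jm_R=0$ by point 2 of Lemma 2.2.1, and this term vanishes. If $\lambda_j>0$, then $\operatorname{Im}\zeta_j<0$. Maximizing over $\partial_jw$ bounds the term by
$$\frac{|\zeta_j|^2}{|\operatorname{Im}\zeta_j|}(\partial_j\phi)^2|w|^2=\frac{(\partial_j\phi)^2|w|^2}{\operatorname{Im}(1+\theta\lambda_j)^2}\le\frac{\varrho^2|w|^2}{2\kappa}\,\frac{(\partial_jm_R)^2}{\lambda_j}.$$
The inequality $\nabla m_R\otimes\nabla m_R\le G_R''$ implies $\sum_{\lambda_j>0}(\partial_jm_R)^2/\lambda_j\le1$. Hence the kinetic part is at most $\phi_t|w|^2$.

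Since $V$ is real, (2.2) now gives $\|w(t)\|\le e^{\varepsilon_R|\theta|t}\|w(0)\|$. Let $\tau$ increase to the identity and $T'$ decrease to $T$, and use (2.1). $\square$

## Chapter 3. Many-body Schrödinger equation and superoscillations

### 3.1 Evolution of entire initial data

Let $\mathcal A_{2,0}$ be the Fréchet space of entire functions on $\mathbb C^d$ for which all the norms
$$\|F\|_\varepsilon=\sup_z|F(z)|e^{-\varepsilon|z|^2},\qquad\varepsilon>0,$$
are finite. Such functions need not be square integrable. As in [3], we define their evolution by Gaussian regularization:

$$\psi_F(t)=\lim_{\sigma\to0^+}e^{-itH}F_\sigma,\qquad F_\sigma(z)=e^{-\sigma z\cdot z}F(z). \tag{3.1}$$

We take $t\ge0$; negative times follow by complex conjugation. When $F(x)=e^{ik\cdot x}$, $k\in\mathbb C^d$, we write $\psi_k$.

**Theorem 3.1.1.** *Let $H$ be admissible and $F\in\mathcal A_{2,0}$. The limit (3.1) exists in every seminorm $\|\cdot\|_{R,T}$. Given $K>0$, for all $R\ge R_0$, $0<\kappa\le K$ and $T>0$ we have*

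$$\|\psi_F\|_{R,T}^2\le(1+KL)^d\,e^{2\varepsilon_R\kappa T}\int_Xe^{-\kappa(|x|-LR)_+^2/T}\,|F(x+i\kappa v_R(x))|^2\,dx. \tag{3.2}$$

*Proof.* For $\theta\in\Theta$ with $\operatorname{Im}\theta>0$, put
$$\Xi(\theta)=\lim_{j\to\infty}1_{B_R}S_\theta(t)1_{B_j}U_\theta F .$$
For every $\varepsilon>0$ we have $|U_\theta F(x)|\le C_\varepsilon e^{\varepsilon|x|^2}$. By Lemma 2.3.2, the limit therefore exists in $\|\cdot\|_{R,T}$, locally uniformly in $\theta$. It is continuous in $\theta$, holomorphic in the interior of $\Theta$, and obeys the bound of that lemma with $f=U_\theta F$.

If $|\theta|\le1/(4L)$, then $z=x+\theta v_R$ satisfies $\operatorname{Re}(z\cdot z)\ge|x|^2/4$. For these $\theta$, the function $U_\theta F_\sigma$ belongs to $L^2$ and depends holomorphically on $\theta$. For real $\theta$, Lemma 2.3.1 and the fact that $v_R=0$ on $B_R$ give
$$1_{B_R}S_\theta(t)U_\theta F_\sigma=1_{B_R}e^{-itH}F_\sigma .$$
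By the reflection principle, this identity holds for all small $\theta\in\Theta$.

Fix such a $\theta$ with $\operatorname{Im}\theta>0$ and let $\sigma\to0$. Since $|U_\theta F_\sigma|\le|U_\theta F|$, Lemma 2.3.2 and dominated convergence show that the left side tends to $\Xi(\theta)$. Thus (3.1) exists, and it equals $\Xi(\theta)$ on $B_R$. By analytic continuation $\Xi$ is constant, and the choice $\theta=i\kappa$ gives (3.2). $\square$

**Remark 3.1.2.** On the contour $(1+i\kappa)X$, the free kernel $e^{iz\cdot z/4T}$ has modulus $e^{-\kappa|x|^2/2T}$. So the Gaussian in (3.2) has precisely the free exponent.

Being a local limit of solutions, $\psi_F$ solves the equation weakly: $i\partial_t(\psi_F,\phi)=(\psi_F,H\phi)$ for every compactly supported $\phi$ in the domain of $H$.

### 3.2 Persistence of superoscillations

**Theorem 3.2.1.** *Let $H$ be admissible. For all $R,T>0$ there are $\varepsilon,C>0$ such that*
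$$\|\psi_F\|_{R,T}\le C\|F\|_\varepsilon,\qquad F\in\mathcal A_{2,0}.$$
*In particular, $\psi_k$ is an entire function of $k$. If a sequence of finite sums $\sum_jC_j(n)e^{ik_j(n)\cdot x}$ converges to $e^{ik\cdot x}$ in $\mathcal A_{2,0}$, then for all $R$ and $T$*
$$\Big\|\sum_jC_j(n)\,\psi_{k_j(n)}-\psi_k\Big\|_{R,T}\longrightarrow0 .$$

*Proof.* Enlarge $R$ if necessary and apply (3.2) with $\kappa=K=1$. Since $|x+iv_R|\le(1+L)|x|$, it suffices to take $2\varepsilon(1+L)^2<1/T$. The other assertions follow from linearity and from the holomorphy of the map $k\mapsto e^{ik\cdot x}\in\mathcal A_{2,0}$. $\square$

The hypothesis is weaker than convergence in the space of entire functions of exponential type, which is the usual one [3].

We now turn to the sequence (1.1). The entire function $g(\zeta)=e^{-ia\zeta}(\cos\zeta+ia\sin\zeta)$ has exponential type and equals $1+O(\zeta^2)$ at the origin. Hence $|g(\zeta)-1|\le e^{C|\zeta|^2}-1$ on $\mathbb C$. Since $|g^n-1|\le(1+|g-1|)^n-1$, we obtain

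$$|F_n(w,a)-e^{iaw}|\le C\,\frac{|w|^2}n\exp\Big(\frac{C|w|^2}n+a|\operatorname{Im}w|\Big),\qquad w\in\mathbb C. \tag{3.3}$$

From now on $\omega\in X$ is a unit vector. By (3.3), $F_n(\omega\cdot x,a)\to e^{ia\omega\cdot x}$ in $\mathcal A_{2,0}$, at the rate $1/n$. The next result allows the region and the time to grow with $n$.

**Theorem 3.2.2.** *Let $H$ be admissible, and let $\Psi_n$ be the evolution of $F_n(\omega\cdot x,a)$. There are $c,C>0$ such that, for $R_0\le R\le c\sqrt n$,*
$$\sup_{0\le t\le R}\Big(\frac1{|B_R|}\int_{B_R}|\Psi_n(t,x)-\psi_{a\omega}(t,x)|^2dx\Big)^{1/2}\le C\,\frac{R^2}n .$$

*Proof.* Apply (3.2) to the difference of the data, with $K=1$, $T=R$ and $\kappa=1/R$. The factor in front of the integral is bounded. Put $x=Ry$ and $w=\omega\cdot(x+i\kappa v_R)$. Then $|w|\le(1+L)R|y|$ and $|\operatorname{Im}w|\le L|y|$. By (3.3), the integral is at most
$$CR^d\Big(\frac{R^2}n\Big)^2\int_X|y|^4\exp\big(Cc^2|y|^2+2aL|y|-(|y|-L)_+^2\big)\,dy .$$
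The last integral is finite when $c$ is small. $\square$

The radius $\sqrt n$ cannot be improved even at $t=0$, because $|F_n(s\sqrt n,a)|\to e^{(a^2-1)s^2/2}$.

### 3.3 Atoms and molecules

For Coulomb systems we can replace convergence in $L^2_{\rm loc}$ by locally uniform convergence. We use the norms
$$\|f\|_{(s)}=\int\langle p\rangle^s|\hat f(p)|\,dp,$$
which were applied to Coulomb eigenfunctions in [25], [18].

**Lemma 3.3.1.** *For a Coulomb system, a Schwartz function $f$ and $0\le t\le T$, we have $\|e^{-itH}f\|_{(1/2)}\le C_T\|f\|_{(3)}$.*

*Proof.* Let $\lambda=E+i\Lambda$ with $\Lambda\ge1$, and let $\mathcal R=(-\Delta-\lambda)^{-1}$. On the Fourier side, each Coulomb term acts by convolution with a measure of modulus $C|q|^{-2}dq$ on $X^\alpha$.

Write $q=r\xi$ with $|\xi|=1$, and put $s=r+p\cdot\xi$. Then $|p+q|^2=s^2+|p|^2-(p\cdot\xi)^2$, and so $\langle p+q\rangle\le\langle p\rangle\langle s\rangle$. Therefore
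$$\int_{X^\alpha}\frac{\langle p+q\rangle^{1/2}\,dq}{|q|^2\,\big||p+q|^2-\lambda\big|}\le4\pi\langle p\rangle^{1/2}\sup_{|E'-E|\le|p|^2}\int_{\mathbb R}\frac{\langle s\rangle^{1/2}\,ds}{|s^2-E'-i\Lambda|}.$$
Let $\rho=|E'|+\Lambda$. Rescaling $s$ by $\sqrt\rho$ bounds the last integral by
$$C\rho^{-1/4}\log(2\rho/\Lambda)\le C(\rho\Lambda)^{-1/8}.$$
Since $\rho\ge\Lambda$ and $\langle E\rangle\le C\langle p\rangle^2\rho$, we obtain
$$\|\mathcal RVf\|_{(1/2)}\le C\Lambda^{-1/4}\|f\|_{(1/2)},\qquad\|\mathcal RVf\|_{(1/2)}\le C\langle E\rangle^{-1/8}\|f\|_{(1)}.$$
We also have $\|\mathcal Rf\|_{(1)}\le C\langle E\rangle^{-1}\|f\|_{(3)}$.

For $\Lambda$ large, the series $D(\lambda)=\sum_{j\ge1}(-\mathcal RV)^j\mathcal Rf$ therefore converges and is holomorphic in $\lambda$, with
$$\|D(\lambda)\|_{(1/2)}\le C\langle E\rangle^{-9/8}\|f\|_{(3)}.$$
By Hardy's inequality, $V\mathcal R$ has norm less than $1$ on $L^2$ near a distant point of the positive imaginary axis. There $D(\lambda)=(H-\lambda)^{-1}f-\mathcal Rf$. By analytic continuation in the sense of distributions, this holds whenever $\Lambda$ is large. Inverting the Laplace transform, we get
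$$e^{-itH}f-e^{it\Delta}f=\frac1{2\pi i}\int_{\mathbb R}e^{-it\lambda}D(\lambda)\,dE,$$
and the statement follows. $\square$

**Theorem 3.3.2.** *For a Coulomb system, $F\mapsto\psi_F$ is continuous from $\mathcal A_{2,0}$ to $C([0,\infty)\times X)$. In particular, the convergence in Theorem 3.2.1 is uniform on compact sets.*

*Proof.* Fix $T$ and $R$. For real $k$, apply Lemma 3.3.1 to $e^{-\sigma|x|^2+ik\cdot x}$ and let $\sigma\to0$. This shows that the Hölder $C^{1/2}(X)$ norm of $\psi_k(t)$ is at most $C\langle k\rangle^3$ for $0\le t\le T$. For complex $k$, Theorem 3.2.1 gives $\|\psi_k\|_{R+1,T}\le Ce^{C|k|^2}$.

With $\eta$ as in Section 2.2, let $\eta_j=2^{jd}\eta(2^j\cdot)$ for $j\ge0$ and $\eta_{-1}=0$. Put
$$D_j(k)=\big(\psi_k(t)*(\eta_j-\eta_{j-1})\big)(x).$$
This is continuous in $(t,x)$ and entire in $k$. On $[0,T]\times B_R$,
$$|D_j(k)|\le C2^{-j/2}\langle k\rangle^3\quad(k\in\mathbb R^d),\qquad|D_j(k)|\le C2^{jd/2}e^{C|k|^2}\quad(k\in\mathbb C^d).$$

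For $k=p+iq$, apply the two-constants theorem to $\zeta\mapsto D_j(p+\zeta q)$ on an upper half-disc. Take its radius so large that the arc has harmonic measure at most $1/(2d+2)$ at $\zeta=i$. The result is $|D_j(k)|\le C2^{-j/4}e^{C|k|^2}$. Summing over $j$, we see that $\psi_k$ is entire with values in $C([0,T]\times\overline{B_R})$, with norm at most $Ce^{C|k|^2}$.

Now let $F=\sum_\nu f_\nu z^\nu$. This series converges in $\mathcal A_{2,0}$, so
$$\psi_F=\sum_\nu f_\nu\,(-i\partial_k)^\nu\psi_k\big|_{k=0}.$$
By Cauchy's inequalities,
$$|f_\nu|\le\|F\|_\varepsilon\prod_j\Big(\frac{2e\varepsilon}{\nu_j}\Big)^{\nu_j/2},\qquad\big|\partial_k^\nu\psi_k|_{k=0}\big|\le C\,\nu!\prod_j\Big(\frac{2eC}{\nu_j}\Big)^{\nu_j/2}.$$
The general term is thus at most $C\|F\|_\varepsilon(2e\sqrt{C\varepsilon})^{|\nu|}$, which is summable for small $\varepsilon$. $\square$

## Chapter 4. The lifetime of superoscillations

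So far the precise exponent in (3.2) has played no role. In this chapter we use it to control the evolution for long times.

### 4.1 Comparison with the free particle

**Proposition 4.1.1.** *Let $H$ be admissible and $\varepsilon,R>0$. There is $C$ such that, for all $k=p+iq\in\mathbb C^d$ and $T\ge1$,*
$$\|\psi_k\|_{R,T}\le C\exp\big(T(|p||q|+p\cdot q)+\varepsilon T(1+|k|^2)\big).$$

*Proof.* Take $K=1+8/\varepsilon$, and enlarge $R$ so that $R\ge R_0$ and $K\varepsilon_R\le\varepsilon/4$. For $\kappa\in[1/K,K]$ put $B=|q+\kappa p|$. By (2.1),
$$|e^{ik\cdot(x+i\kappa v_R)}|\le e^{B|x|+\kappa|p|LR}.$$
For $0<\eta<1$ we have
$$2(B+\eta)|x|-\frac\kappa T(|x|-LR)_+^2\le2(B+\eta)LR+\frac T\kappa(B+\eta)^2 .$$
Hence (3.2) gives
$$\|\psi_k\|_{R,T}\le C\eta^{-d/2}\exp\Big(\frac{\varepsilon T}4+C|k|+\frac{T(B+\eta)^2}{2\kappa}\Big).$$
Fix $\eta$ so small that $(B+\eta)^2/2\kappa\le B^2/2\kappa+\varepsilon(1+|k|^2)/4$ for all $k$ and $\kappa$. The term $C|k|$ is at most $\varepsilon T|k|^2/4$ plus a constant.

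It remains to choose $\kappa$. If $|q|/|p|\in[1/K,K]$, take $\kappa=|q|/|p|$; then $B^2/2\kappa=|p||q|+p\cdot q$. Otherwise take the nearer endpoint of the interval; then $B^2/2\kappa\le2|k|^2/K\le\varepsilon|k|^2/4$. Since $|p||q|+p\cdot q\ge0$, the statement follows. $\square$

For $k=z\omega$ with $z\in\mathbb C$, we have $|p||q|+p\cdot q=(\operatorname{Im}z^2)_+$. This is exactly the growth rate of the free factor $e^{-itz^2}$ over $0\le t\le T$, and it leads to the following comparison principle.

**Theorem 4.1.2.** *Let $H$ be admissible, $N,R>0$ and $0<\delta<1$. For a complex measure $\mu$ on $[-N,N]$, set*
$$F(x)=\int e^{iz\,\omega\cdot x}d\mu(z),\qquad u(t,y)=\int e^{izy-itz^2}d\mu(z),$$
$$\mathcal E_T=\sup_{0\le t\le T}\big(|u(t,0)|+|\partial_yu(t,0)|\big).$$
*There is $C$, independent of $\mu$, $\omega$ and $T\ge1$, such that*
$$\|\psi_F\|_{R,T}\le C\,e^{\delta T}\,\|\mu\|^\delta\,\mathcal E_T^{1-\delta}.$$

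*Proof.* Fix $t\in[0,T]$ and a small $\varepsilon>0$. On $B_R$ write
$$\psi_{z\omega}(t)=P_0(z^2)+zP_1(z^2),$$
where $P_0,P_1$ are entire with values in $L^2(B_R)$. Proposition 4.1.1, together with the maximum principle on $|E|\le\varepsilon$, gives
$$\|P_j(E)\|\le C\exp\big(T(\operatorname{Im}E)_++\varepsilon T|E|+3\varepsilon T\big).$$

Let $\mathcal C$ be the curve $\operatorname{dist}(s,[0,T])=2\varepsilon T$. By Pólya's representation of functions of exponential type [8, Chapter 5],
$$P_j(E)=\oint_{\mathcal C}e^{-isE}\mathcal K_j(s)\,ds .$$
Here $\mathcal K_j(s)$ is a constant multiple of $\int P_j(E)e^{isE}dE$, taken along a ray from the origin. For $s\in\mathcal C$ the ray can be chosen so that $\operatorname{Im}(sE)\ge T(\operatorname{Im}E)_++2\varepsilon T|E|$. Hence $\oint_{\mathcal C}\|\mathcal K_j\|\,|ds|\le Ce^{3\varepsilon T}$.

Integrating against $\mu$, we express the interacting wave through the free one:

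$$\psi_F(t)=\oint_{\mathcal C}\big(\mathcal K_0(s)\,u(s,0)-i\,\mathcal K_1(s)\,\partial_yu(s,0)\big)\,ds\qquad\text{on }B_R. \tag{4.1}$$

The entire functions $u(s,0)$ and $\partial_yu(s,0)$ are bounded by $\mathcal E_T$ on $[0,T]$. They are bounded by $M=(1+N)\|\mu\|e^{N^2T}$ where $\operatorname{dist}(s,[0,T])\le T$.

Let $\delta'=\delta/(2+2N^2)$. In the region $0<\operatorname{dist}(s,[0,T])<T$, the segment has harmonic measure at least $1-\delta'$ at all points of $\mathcal C$, provided $\varepsilon$ is small. By scaling, this choice of $\varepsilon$ does not depend on $T$. The two-constants theorem then bounds both functions on $\mathcal C$ by $M^{\delta'}\mathcal E_T^{1-\delta'}$.

Taking also $3\varepsilon\le\delta/2$, we obtain from (4.1)
$$\|\psi_F\|_{R,T}\le Ce^{\delta T}\|\mu\|^{\delta'}\mathcal E_T^{1-\delta'}.$$
Since $\mathcal E_T\le(1+N)\|\mu\|$, we may replace $\delta'$ by $\delta$. $\square$

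### 4.2 An extremal problem

Theorem 4.1.2 reduces longevity to a question about superoscillations in the time variable, which we now solve. Elliptic integrals of the kind (1.2) are familiar from Slepian's asymptotics for prolate spheroidal functions [23]. We give a direct argument.

For $b>1$ and $\operatorname{Im}w\ge0$, set
$$\ell_b(w)=\operatorname{Im}\int_b^w\sqrt{\frac{\zeta^2-b^2}{\zeta^2-1}}\,d\zeta,\qquad\ell_b(\bar w)=\ell_b(w),$$
where the square root tends to $1$ at infinity. Its boundary values from above are positive on $(-1,1)$ and for $|\zeta|>b$. They are purely imaginary, with opposite signs, on the two remaining intervals. It follows that:

- on the real line, $\ell_b=-\mathcal I(b)$ on $[-1,1]$, $\ell_b<0$ for $1<|w|<b$, and $\ell_b=0$ for $|w|\ge b$;
- $\ell_b$ is subharmonic in $\mathbb C$, and harmonic outside $[-1,1]\cup(-\infty,-b]\cup[b,\infty)$;
- $\ell_b-|\operatorname{Im}w|$ is bounded, and $|\ell_b(w)-\ell_b(w')|\le C|w-w'|^{1/2}$ for $|w-w'|\le1$.

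We will use the following case of Hörmander's extension theorem [15, Theorem 4.4.3]. Suppose that $\varphi$ is subharmonic in $\mathbb C$, $\varphi(0)=0$, and $|\varphi(\zeta)-\varphi(\zeta')|<D$ whenever $|\zeta-\zeta'|<1$. Then there is an entire function $f$ with $f(0)=1$ and
$$\int_{\mathbb C}|f|^2e^{-\varphi}(1+|\zeta|^2)^{-3}\le6\pi e^D.$$

**Proposition 4.2.1.** *Let $b>1$.*

1. *If $\Lambda>\mathcal I(b)$, there is $c>0$ with the following property. For every $\tau>0$, some finitely supported measure $\nu$ on $[-1,1]$ satisfies*
$$\|\nu\|\le e^{\Lambda\tau},\qquad\Big|\int e^{isw}d\nu(w)-e^{isb}\Big|\le2e^{-c\tau}\quad(|s|\le\tau).$$
2. *If $0<\Lambda<\mathcal I(b)$, there are a constant $C$ and a complex neighborhood $\mathcal N$ of $[-1,1]$ with the following property. For all large $\tau$, some function $g(w)=\int_{-\tau}^\tau h(s)e^{isw}ds$ satisfies*
$$\|h\|_{L^1}\le C,\qquad g(b)=1,\qquad|g|\le e^{-\Lambda\tau}\ \text{ on }\mathcal N.$$

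*Proof.* (1) By continuity, choose $b'>b$ with $\mathcal I(b')\le\Lambda$, and put $c=-\ell_{b'}(b)>0$. Let $g$ be a finite combination of exponentials $e^{isw}$ with $|s|\le\tau$. Then $|g(w)|\le e^{\tau|\operatorname{Im}w|}\sup_{\mathbb R}|g|$. The function $\log|g|-\tau\ell_{b'}$ is therefore bounded above, and it is subharmonic where $\ell_{b'}$ is harmonic. The maximum principle gives
$$|g(b)|\le e^{-c\tau}\sup_{\mathbb R}|g|+e^{\Lambda\tau}\sup_{[-1,1]}|g| .$$

Apply the Hahn–Banach theorem in $C_b(\mathbb R)\oplus C[-1,1]$. It gives a measure $\nu$ on $[-1,1]$ with $\|\nu\|\le e^{\Lambda\tau}$ such that, for all these $g$,
$$\Big|g(b)-\int g\,d\nu\Big|\le e^{-c\tau}\sup_{\mathbb R}|g|.$$
Take $g=e^{isw}$. Finally, concentrate the mass of each interval of a fine partition at one point of that interval.

(2) Fix a small $\eta>0$ and let $n=\lfloor\tau/(1+3\eta)\rfloor$. Apply Hörmander's theorem to $\varphi(\zeta)=2n\,\ell_b(b+\zeta/n)$, for which $D=C\sqrt n$. By the mean value inequality and a change of variable, we obtain an entire function $f$ with
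$$f(b)=1,\qquad|f(w)|\le e^{C\sqrt n}(1+|w|)^3e^{n\ell_b(w)} .$$

Let $S(w)=\sin(\eta w)/(\eta w)$ and $f_1(w)=f(w)S(w-b)^n$. On the real line, outside any fixed neighborhood of $b$, we have $|f_1|<1$ for large $n$. So $|f_1|$ attains its maximum over $\mathbb R$ at points $b_n\to b$, and this maximum is at least $1$. Put
$$g(w)=\frac{f_1(w+b_n-b)}{f_1(b_n)}\,S\big(n(w-b)\big)^2 .$$

Then $g(b)=1$, $g$ has exponential type at most $(1+3\eta)n\le\tau$, and $\int_{\mathbb R}|g|\le\pi/(\eta n)$. By the Paley–Wiener theorem, $g$ has the required form with $\|h\|_\infty\le1/(2\eta n)$. Hence $\|h\|_{L^1}\le C$.

Since $|S(w)|\le e^{\eta|\operatorname{Im}w|}$ and $\ell_b$ is continuous, we have $|g|\le e^{-n(\mathcal I(b)-\eta)}$ on a small fixed neighborhood of $[-1,1]$, for large $n$. This is at most $e^{-\Lambda\tau}$ if $\eta$ was chosen small enough. $\square$

### 4.3 The optimal lifetime

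By a *band-limited sum* we mean a finite sum $Y(y)=\sum_jC_je^{ik_jy}$ with $C_j\in\mathbb C$ and $k_j\in[-1,1]$. We measure how well its evolution imitates that of the plane wave by
$$\operatorname{Err}_{R,T}(Y)=\Big\|\sum_jC_j\,\psi_{k_j\omega}-\psi_{a\omega}\Big\|_{R,T}.$$

**Theorem 4.3.1.** *Let $a>1$ and let $\gamma(a)$ be given by (1.2).*

1. *For every $\gamma>\gamma(a)$ there are $c>0$ and band-limited sums $Y_T$, defined for large $T$ and depending only on $a$, $\gamma$ and $T$, such that $\sum_j|C_j|\le e^{\gamma T}$ and*
$$\operatorname{Err}_{R,T}(Y_T)\le C_{H,R}\,e^{-cT}$$
*for every admissible $H$, every $\omega$ and every $R$.*
2. *Let $H=-\Delta$, and let $Y_T$ be band-limited sums with $\operatorname{Err}_{R,T}(Y_T)\to0$ as $T\to\infty$, for some $R$ and $\omega$. Then*
$$\liminf_{T\to\infty}\frac1T\log\sup_{y\in\mathbb R}|Y_T(y)|\ge\gamma(a).$$
*The same holds for an admissible $H$ without hard cores whose potential has compact support in $B_R$, provided $\operatorname{Err}_{R,T}(Y_T)=o(1/T)$.*

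*Proof.* (1) For small $\eta>0$, the map
$$E(w)=\frac{1+\eta}2+\frac{1-\eta}2\,w$$
takes $[-1,1]$ onto $[\eta,1]$. Define $b$ by $E(b)=a^2$; then $b\to2a^2-1$ as $\eta\to0$. Fix $\eta$ and $\Lambda$ with $\mathcal I(b)<\Lambda<4\gamma$.

Let $\nu=\sum_j\nu_j\delta_{w_j}$ be given by point 1 of Proposition 4.2.1 with $\tau=T/4$. Put $E_j=E(w_j)$ and $\sigma_j=\nu_je^{iT(E_j-a^2)/2}$. For $0\le t\le T$, the number $s=(1-\eta)(T-2t)/4$ lies in $[-\tau,\tau]$, and

$$\Big|\sum_j\sigma_je^{-itE_j}-e^{-ita^2}\Big|=\Big|\int e^{isw}d\nu-e^{isb}\Big|\le2e^{-c_1T} \tag{4.2}$$

for some $c_1>0$. We define
$$Y_T(y)=\sum_j\sigma_j\Big(\cos(\sqrt{E_j}\,y)+ia\,\frac{\sin(\sqrt{E_j}\,y)}{\sqrt{E_j}}\Big).$$
This is a band-limited sum, and its coefficients satisfy $\sum|C_j|\le a\eta^{-1/2}e^{\Lambda T/4}\le e^{\gamma T}$ for large $T$.

Let $u$ be the free evolution of $Y_T-e^{iay}$. Then $u(t,0)$ is the difference estimated in (4.2), and $\partial_yu(t,0)=ia\,u(t,0)$. Theorem 4.1.2, with $N=a$, gives
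$$\operatorname{Err}_{R,T}(Y_T)\le C\exp\big((\delta+\delta\gamma-(1-\delta)c_1)T\big).$$
It suffices to take $\delta$ small in terms of $\gamma$ and $c_1$.

(2) Choose $\phi\in C_c^\infty(B_R)$ such that $\Phi(z)=\int e^{iz\omega\cdot x}\phi(x)\,dx$ satisfies $\Phi(a)=1$. For $H=-\Delta$, testing against $\phi$ gives

$$\sup_{0\le t\le T}\Big|\sum_jC_j\Phi(k_j)e^{-itk_j^2}-e^{-ita^2}\Big|\longrightarrow0. \tag{4.3}$$

The same is true for a compactly supported potential. Indeed, let $F=Y_T(\omega\cdot x)-e^{ia\omega\cdot x}$, and let $\chi\in C_c^\infty(B_R)$ equal $1$ near the support of $V$. Duhamel's formula, applied to $F_\sigma$ and followed by $\sigma\to0$, gives
$$e^{it\Delta}F-(1-\chi)\psi_F(t)=e^{it\Delta}(\chi F)-i\int_0^te^{i(t-s)\Delta}[\Delta,\chi]\psi_F(s)\,ds .$$
The right side has $H^{-1}$ norm at most $C(1+T)\|\psi_F\|_{R,T}$, and (4.3) follows.

Now take $b=2a^2-1$, $0<\Lambda<\mathcal I(b)$ and $\tau=T/4$. With $g$ and $h$ as in point 2 of Proposition 4.2.1, set
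$$\mathcal G(E)=e^{-iTE/2}g(2E-1)=\int_{-T/4}^{T/4}h(s)e^{-is}e^{-i(T/2-2s)E}\,ds .$$
This is a superposition of the functions $e^{-itE}$, $0\le t\le T$, with bounded total mass, and $|\mathcal G(a^2)|=1$. By (4.3), for large $T$,
$$\Big|\sum_jC_j\Phi(k_j)\mathcal G(k_j^2)\Big|\ge\frac12 .$$

Given $\varepsilon>0$, we have $|\mathcal G(z^2)|\le e^{(\varepsilon-\Lambda/4)T}$ in a complex neighborhood of $[-1,1]$ that does not depend on $T$. Choose a cutoff $\chi_1\in C_c^\infty(\mathbb R)$, supported in that neighborhood and equal to $1$ on $[-1,1]$. Write
$$\chi_1(z)\Phi(z)\mathcal G(z^2)=\int e^{izy}\xi(y)\,dy .$$
Cauchy's estimates for the first two derivatives give $\|\xi\|_{L^1}\le Ce^{(\varepsilon-\Lambda/4)T}$. Hence
$$\frac12\le\Big|\int Y_T(y)\xi(y)\,dy\Big|\le Ce^{(\varepsilon-\Lambda/4)T}\sup_{\mathbb R}|Y_T| .$$
Letting $\varepsilon\to0$ and $\Lambda\to\mathcal I(b)$ completes the proof. $\square$

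**Remark 4.3.2.** In terms of the complete elliptic integrals of modulus $\sqrt{1-b^{-2}}$, we have $\mathcal I(b)=b(\mathbf K-\mathbf E)$. Therefore $\gamma(a)\sim\frac\pi2(a-1)$ as $a\to1$, and $\gamma(a)\sim a^2\log a$ as $a\to\infty$.

At amplitude $M=a^n$, Theorem 3.2.2 follows the sequence (1.1) up to times of order $\sqrt{\log M}$, the scale found in [4] for the free particle. At the same amplitude, the functions $Y_T$ live for a time proportional to $\log M$, with exponentially small error, in every atom and molecule.
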